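\documentclass[eqsecnum,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Stable Supersymmetric Q-Lumps in the Grassmannian nonlinear sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Bogomolny bound of the massive ${\cal N}=2$ Grassmannian sigma model with several Noether charges, and we study whether its Q-lumps can collapse. Suppose that two neighboring mass levels are both occupied or both empty in an isolated vacuum. We prove that, in every degree $|T|\geq 3$, the conservation laws forbid the collapse of a nonempty open set of 1/2 BPS Q-lumps, and that a family of them is orbitally stable. An explicit stable $CP(2)$ solution of degree two is given. The same vacua support stable nonsupersymmetric Q-balls of every degree, including zero and one, above a sharp threshold of the charge. In the remaining isolated vacua every Q-lump is degenerate with a collapsed lump and free mesons. No symmetry is imposed on the perturbations.
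\end{abstract}

\maketitle

\section{Introduction}

Q-lumps are planar solitons of massive K\"ahler sigma models which keep a finite size by rotating in the target space \cite{leese,abraham}. They carry a degree $T$ as well as Noether charges, and they saturate a BPS bound. Bak, Hahn, Lee and Oh \cite{bak} constructed the massive ${\cal N}=2$ Grassmannian model, showed that its Q-lumps preserve half of the supersymmetries, and found solutions with many frequencies. The quantum supersymmetry algebra was obtained in Ref.~\cite{nakajima}.

Saturation of the bound does not by itself make a Q-lump stable. In the $CP(1)$ model of mass $\mu$, the energy $2\pi|T|+\mu|Q|$ is also that of a lump of zero size whose charge has been carried off by mesons at rest. This threshold property is well known \cite{leese,kurk}. It means that energy and charge conservation do not exclude collapse, which does occur in the massless model \cite{blowup}. The dynamics of Q-lumps has been studied by perturbative and numerical methods \cite{leese,ward,sutcliffe}. More recently, $CP(2)$ solitons with two frequencies were found numerically, within an axial ansatz and for nonsupersymmetric potentials \cite{amari,ants}, and were tested against a stress criterion \cite{stress}. We know of no proof that any Q-lump is nonlinearly stable.

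In this note we give such a proof for the model of Ref.~\cite{bak}. In an isolated vacuum each eigenspace of the mass matrix is either occupied or empty. We call the vacuum {\it alternating} if occupied and empty levels alternate in the order of their masses, as they do for $CP(1)$. When the masses of $Gr(N,M)$ are distinct, all vacua are isolated, and none of them is alternating if $|N-M|\geq2$. Our results are the following.
\begin{itemize}
\item[(A)] The energy obeys a bound, Eq.~(\ref{bound}), which involves the partial sums of the charges and is optimal. It strengthens the central charge bound. It replaces the multi charge bound of Ref.~\cite{bak}, to which we give a counterexample. In an alternating vacuum it is always approached by collapsing configurations.
\item[(B)] In every other isolated vacuum, and for every $|T|\geq3$, a nonempty open set of 1/2 BPS Q-lumps is protected against collapse. It contains an orbitally stable family.
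\item[(C)] The vacua of (B) also support orbitally stable nonsupersymmetric solitons of every degree. These include $T=0,\pm1$, for which there is no BPS Q-lump of finite energy.
\end{itemize}
Stability is always meant for as long as the perturbed solution exists. We do not prove global existence.

The mechanism is that two neighboring levels which are both empty, or both occupied, are connected by a light mode. This mode is absent from the meson spectrum but can be excited inside a soliton. Binding by a mode which is light in the interior goes back to Friedberg, Lee and Sirlin \cite{fls}; see also Ref.~\cite{coleman}. We deduce stability from compactness, following Cazenave and Lions \cite{cl}.

In Section II, we describe the model and its configuration space. Section III contains the bound (A). In Section IV, we prove the compactness property on which the rest depends. We use it in Section V to obtain (B) and an explicit example, and in Section VI to obtain (C). The last section discusses what remains open.

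\section{Massive Grassmannian Model in Three Dimensions}

In this section we write the model in gauge invariant variables and collect a few estimates. The field $\phi$ is an $(N+M)\times M$ matrix with $\bar\phi\phi=1$, where $\bar\phi=\phi^\dagger$. The mass matrix is
\begin{equation}
m=\sum_{k=1}^r\mu_kP_k\,,\qquad \mu_1>\mu_2>\dots>\mu_r\,,
\end{equation}
with orthogonal projections $P_k$ that sum to one. We fix an orthonormal basis of eigenvectors of $m$. The bosonic potential of Ref.~\cite{bak} is $\tr[\bar\phi m^2\phi-(\bar\phi m\phi)^2]$.

Let $\Pi=\phi\bar\phi$ and $|Y|^2=\tr Y^\dagger Y$. For $\xi=\sum\xi_kP_k$ with real $\xi_k$, the corresponding Killing vector is $K_\xi=i[\xi,\Pi]$. The energy and the Noether charges are
\begin{equation}
H=\frac12\int|\dot\Pi|^2+D+V\,,\quad
D=\frac12\int|\nabla\Pi|^2\,,\quad
V=\frac12\int|K_m|^2\,,\quad
Q(\xi)=\int\tr\dot\Pi K_\xi\,,
\end{equation}
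where integrals are over the plane. We write $Q_k=Q(P_k)$ and $Z=Q(m)$. The field equation reads
\begin{equation}
\big[\Pi,\ \ddot\Pi-\nabla^2\Pi+[m,[m,\Pi]]\big]=0\,.
\label{eom}
\end{equation}
With $a_{kl}=|P_k\Pi P_l|^2$ and $A_{kl}=\int a_{kl}$ for $k\neq l$, one has
\begin{equation}
\frac12\tr K_\xi K_\eta=\sum_{k<l}(\xi_k-\xi_l)(\eta_k-\eta_l)\,a_{kl}\,.
\label{killing}
\end{equation}

We fix an isolated vacuum $\Pi_0=\sum_{k\in I}P_k$ and set $v=\Pi-\Pi_0$. The configuration space $X$ consists of the maps with $v\in H^1(\mathbb R^2)$. Velocities are tangent and square integrable, and the distance between two sets of initial data is measured in $H^1\times L^2$. By a solution we mean one which is continuous in this norm and conserves $H$ and the $Q_k$, as smooth finite energy solutions do.

With $B_j=(1-\Pi)\partial_j\Pi$, the degree $T$ is defined by the usual completion of squares,
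\begin{equation}
D\mp2\pi T=\int|B_1\pm iB_2|^2\,.
\label{top}
\end{equation}
Holomorphic maps of $z=x_1+ix_2$ have $T\geq0$ in this convention. Smooth maps equal to $\Pi_0$ outside a disc are dense in $X$ \cite{su}, so $T$ is a continuous integer function. We denote its level sets by $X_T$.

One can pass from $X_{T'}$ to $X_T$ as follows. Approximate the given map by one with compact support. Then add, far away, a holomorphic or antiholomorphic map of degree $T-T'$ which has been cut off at a large radius and shrunk. Up to arbitrarily small errors, this raises $D$ by $2\pi|T-T'|$ and leaves all $A_{kl}$ unchanged. We call this {\it attaching a bubble}.

The Q-lumps are the nonconstant solutions in $X$ of
\begin{equation}
B_1+iB_2=0\,,\qquad\dot\Pi=K_m\,.
\label{bps}
\end{equation}
They are 1/2 BPS \cite{bak}, evolve as $\Pi(t)=e^{imt}\Pi(0)e^{-imt}$, and have $Z=2V$ and $H=2\pi T+Z$. The other choices of signs follow by reflection and time reversal. A holomorphic map of finite energy is smooth and extends over infinity \cite{helein,sacks}, so it is rational. Square integrability then requires $v=O(z^{-2})$, and hence $T\geq2$.

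A pair of levels $(k,l)$ will be called a {\it meson pair} if exactly one of them belongs to $I$, and a {\it hidden pair} otherwise. Only meson pairs give linear waves about $\Pi_0$, and their mass is $|\mu_k-\mu_l|$. The vacuum is alternating if all $(a,a+1)$ are meson pairs.

Split $v=v_\perp+v_\parallel$ into its off-diagonal and diagonal parts with respect to $\Pi_0$. The constraint $\Pi^2=\Pi$ gives
\begin{equation}
v_\parallel=(1-\Pi_0)v^2(1-\Pi_0)-\Pi_0v^2\Pi_0\,.
\label{constraint}
\end{equation}
Therefore $|v_\parallel|\leq|v|^2$ and
\begin{equation}
|v|^2-|v|^4\leq|v_\perp|^2=2\sum_{\rm meson}a_{kl}\leq|v|^2\,,\qquad
\sum_{\rm hidden}a_{kl}\leq|v|^4\,.
\label{orders}
\end{equation}
Below, $c$ and $C$ denote positive constants independent of the field.

Let $\rho=\frac12|v|^2=M-\tr\Pi_0\Pi$. Since $\partial_j\Pi=[\Pi,[\Pi,\partial_j\Pi]]$, we have $\partial_j\rho=-\tr([\Pi_0,\Pi][\Pi,\partial_j\Pi])$. Thus $|\nabla\rho|\leq|v_\perp||\nabla\Pi|$, while $|v_\perp|\leq C|K_m|$ by (\ref{killing}). The Sobolev inequality $\|\rho\|_2\leq C\|\nabla\rho\|_1$ and (\ref{orders}) then give
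\begin{equation}
\int|v|^4\leq C\,DV\,,\qquad cV\leq\int|v|^2\leq C(1+D)V\,.
\label{sobolev}
\end{equation}

\section{Optimal Energy Bound and BPS Equations}

In this section we complete the squares when there are several charges. The natural generators are the nested projections $\Theta_a=P_1+\dots+P_a$, $1\leq a<r$. We set
\begin{equation}
\hat Q_a=Q(\Theta_a)=Q_1+\dots+Q_a\,,\qquad\Delta_a=\mu_a-\mu_{a+1}\,,
\end{equation}
so that $Z=\sum_a\Delta_a\hat Q_a$. Choose signs $\nu_a$ with $\nu_a\hat Q_a=|\hat Q_a|$ and let $\xi=\sum_a\nu_a\Delta_a\Theta_a$. For $T\geq0$, Eqs.~(\ref{killing}) and (\ref{top}) give
\begin{equation}
H=2\pi T+Q(\xi)+\int|B_1+iB_2|^2+\frac12\int|\dot\Pi-K_\xi|^2
+\sum_{k<l}\big[(\mu_k-\mu_l)^2-(\xi_k-\xi_l)^2\big]A_{kl}\,.
\label{squares}
\end{equation}
The last sum is nonnegative, because $\xi_k-\xi_l=\sum_{k\leq a<l}\nu_a\Delta_a$ and $\mu_k-\mu_l=\sum_{k\leq a<l}\Delta_a$. Negative degrees follow by reflection, and we obtain
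\begin{equation}
H\geq2\pi|T|+\|Q\|\,,\qquad
\|Q\|\equiv\sum_{a=1}^{r-1}(\mu_a-\mu_{a+1})\,|Q_1+\dots+Q_a|\,.
\label{bound}
\end{equation}
Equality holds exactly when $\Pi$ is holomorphic or antiholomorphic, $\dot\Pi=K_\xi$, and $P_k\Pi P_l=0$ whenever the signs $\nu_k,\dots,\nu_{l-1}$ are not all equal.

The bound (\ref{bound}) is stronger than the central charge bound $H\geq2\pi|T|+|Z|$ whenever the $\hat Q_a$ take both signs. It holds for all fields, unlike the bound of Ref.~\cite{ants}, which concerns stationary solutions and contains their frequencies. Ref.~\cite{bak} states instead the bound $2\pi|T|+\sum_k|\mu_k||Q_k|$. However, reversing the sign of a single $\mu_k$ changes $|K_m|$, so the squares cannot be completed in that way. A counterexample appears in Section V.

Let $E(T,Q)$ be the infimum of $H$ at given $T$ and $Q_k$. To bound it from above, pick basis vectors $e$ and $e'$ in the levels $a$ and $a+1$. Let $\Pi^{(a)}$ project onto the span of $e+e'$ and $M-1$ further basis vectors. Its only nonzero $a_{kl}$ is $a_{a,a+1}=1/4$.

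Put $\Pi=\Pi^{(a)}$ and $\dot\Pi=\nu_aK_m$ on a disc of area $2|\hat Q_a|/\Delta_a$. This disc carries the charge $\hat Q_a$, no other $\hat Q_b$, and the energy $\Delta_a|\hat Q_a|$. Join it to the vacuum by a static radial collar of unit width, which costs $O(1+|\hat Q_a|^{1/2})$. One such disc for each $a$, together with a static bubble, gives the charges we want.

If $(a,a+1)$ is a meson pair, one can do better. The sphere of projections which mix $e$ and $e'$ can be chosen to pass through $\Pi_0$. Take its inhomogeneous coordinate to be $\epsilon\chi(x/L)$, with a real bump function $\chi$, and again $\dot\Pi=\nu_aK_m$. For each $\epsilon$, the width $L$ can be adjusted to give the charge $\hat Q_a$. The energy is then $\Delta_a|\hat Q_a|+O(\epsilon^2)$. We have shown the following.

\medskip\noindent
{\bf (A)} {\it The bound (\ref{bound}) holds on $X$. It is optimal in the sense that $E(T,0)=2\pi|T|$ and, for all $T$ and $Q$,
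\begin{equation}
E(T,\lambda Q)=\lambda\|Q\|+O(\sqrt\lambda)\qquad(\lambda\to\infty)\,.
\end{equation}
In an alternating vacuum $E(T,Q)=2\pi|T|+\|Q\|$ exactly, and this value is approached by a shrinking bubble together with spreading waves.}
\medskip

In an alternating vacuum, therefore, the conservation of $H$, $T$ and the $Q_k$ protects no Q-lump from collapse.

\section{Compactness below the Meson Threshold}

In this section we show that a configuration cannot disperse if it carries a charge more cheaply than any meson does. The argument is a form of concentration compactness \cite{lions}.

Given real numbers $s_{kl}=s_{lk}$, define for $v\neq0$
\begin{equation}
R(\Pi)=\frac1V\sum_{k<l}s_{kl}(\mu_k-\mu_l)^2A_{kl}\,,\qquad
s_0=\max_{\rm meson}s_{kl}\,.
\label{ratio}
\end{equation}
This is a weighted average of the $s_{kl}$. Like $D$, it is invariant under dilations. We also use the function
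\begin{equation}
F_s=\sum_{k<l}(s-s_{kl})(\mu_k-\mu_l)^2a_{kl}\,,\qquad\int F_s=(s-R)V\,.
\end{equation}
For $s>s_0$, Eq.~(\ref{orders}) gives
\begin{equation}
F_s\geq c|v|^2-C|v|^4\,,\qquad|F_s|\leq C|v|^2\,.
\label{Fs}
\end{equation}

Consider a sequence $\Pi_n\in X_T$ with
\begin{equation}
D\to D_*<\infty\,,\qquad V\to V_*\in(0,\infty)\,,\qquad R\to s>s_0\,.
\label{hyp}
\end{equation}
By (\ref{sobolev}) the $v_n$ are bounded in $H^1$, and by assumption $\int F_s(\Pi_n)\to0$.

Tile the plane by unit squares. On each square $S$ the Gagliardo-Nirenberg inequality gives $\|v\|^4_{L^4(S)}\leq C\|v\|^2_{L^2(S)}\|v\|^2_{H^1(S)}$. Hence there is a $\delta>0$ such that $\int_SF_s\geq\frac c2\int_S|v|^2$ whenever $\|v\|_{H^1(S)}\leq\delta$. The number of the other squares is bounded independently of $n$. Along a subsequence they form finitely many clusters of bounded diameter, located at lattice points $x_n^j$ whose mutual distances diverge.

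Passing to a further subsequence, $\Pi_n(\cdot+x_n^j)$ converges to some $\Pi^j\in X$, weakly in $H^1$, locally in $L^2$ and almost everywhere. Let $\Omega=[-L,L]^2$ with a large integer $L$, and let $\Omega_n'$ be the complement of the union of the sets $x_n^j+\Omega$. Then
\begin{equation}
0\geq\sum_j\int_\Omega F_s(\Pi^j)+\frac c2\limsup_{n\to\infty}\int_{\Omega_n'}|v_n|^2\,.
\end{equation}
If there were no cluster, or if every $\Pi^j$ were the vacuum, this would give $\|v_n\|_2\to0$, contrary to $V_*>0$. Letting $L\to\infty$, we find a nonconstant limit $\Pi=\Pi^j$ with $\int F_s(\Pi)\leq0$, that is, with $R(\Pi)\geq s$. We translate so that $x_n^j=0$.

Let $T'$ be the degree of $\Pi$. The $B_j$ converge weakly in $L^2$, since the $\Pi_n$ are bounded and converge almost everywhere. Both expressions (\ref{top}) are thus lower semicontinuous, and $D(\Pi)\mp2\pi T'\leq D_*\mp2\pi T$.

If $D(\Pi)=D_*$, the gradients converge strongly in $L^2$. The Gagliardo-Nirenberg inequality then gives $v_n\to v$ in $L^4$, so the diagonal parts converge in $L^2$ by (\ref{constraint}). Suppose that also $R(\Pi)=s$. Then $\int F_s(\Pi_n)\to\int F_s(\Pi)$, and the hidden terms converge separately. The meson terms, which form an equivalent squared $L^2$ norm of $v_\perp$, must converge as well. Hence the off-diagonal parts converge strongly. We summarize this as follows.

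\medskip\noindent
{\bf Compactness.} {\it Under (\ref{hyp}), a translated subsequence converges weakly to a nonconstant $\Pi\in X_{T'}$ with
\begin{equation}
R(\Pi)\geq s\,,\qquad D(\Pi)+2\pi|T-T'|\leq D_*\,.
\label{limit}
\end{equation}
If $D(\Pi)=D_*$, then $\nabla\Pi_n\to\nabla\Pi$ in $L^2$. If in addition $R(\Pi)=s$, then $v_n\to v$ in $H^1$.}
\medskip

When $T\geq0$ and $D_*=2\pi T$, we can combine (\ref{limit}) with $D(\Pi)\geq2\pi|T'|$. This gives $0\leq T'\leq T$ and $D(\Pi)=2\pi T'$, so the limit is holomorphic.

\section{Stable Supersymmetric Q-lumps and Examples}

From now on the vacuum is not alternating, and we fix a hidden pair $(a,a+1)$. In this section we choose
\begin{equation}
s_{kl}=\frac1{\mu_k-\mu_l}\quad\hbox{if }k\leq a<l\,,\qquad s_{kl}=0\quad\hbox{for all other }k<l\,.
\end{equation}
By (\ref{killing}), $\int\tr K_mK_{\Theta_a}=2VR$. On a Q-lump, $R=\hat Q_a/Z$ is therefore a ratio of conserved charges. Let $\sigma_T$ be the supremum of $s_0$ and of the values of $R$ on Q-lumps of degree at most $T$. We have $\sigma_1=s_0$ and $\sigma_T\leq1/\Delta_a$. We shall show that $\sigma_T$ increases strictly, so that the charges of some Q-lumps do not fit into any lump of lower degree.

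We first check that $\sigma_3>s_0$. The value $s_0$ belongs to the lightest meson pair that straddles the gap between $a$ and $a+1$. One member of this pair, which we call $j$, has the occupation opposite to that of $a$ and $a+1$. By minimality the other member, $l$, is the one of $a$, $a+1$ which lies across the gap from $j$. Call the remaining one $k$. Then
\begin{equation}
s_{jk}=0\,,\qquad s_{jl}=s_0\,,\qquad s_{kl}=1/\Delta_a>s_0\,.
\end{equation}
Choose basis vectors $e_j,e_k,e_l$ in these levels. If $j\in I$, replace $e_j$ in the image of $\Pi_0$ by
\begin{equation}
\epsilon z^3e_j+e_k+z\,e_l\,.
\label{three}
\end{equation}
If $j\notin I$, make the complex conjugate replacement in the kernel of $\Pi_0$. Either way we obtain a Q-lump of degree three. With $u=|z|^2$,
\begin{equation}
A_{jk}=\pi\!\int_0^\infty\!\!\frac{\epsilon^2u^3\,du}{(1+u+\epsilon^2u^3)^2}
\leq\pi\!\int_0^\infty\!\!\frac{\epsilon^2u\,du}{(1+\epsilon^2u^2)^2}=\frac\pi2\,,\qquad
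A_{kl}=\pi\!\int_0^\infty\!\!\frac{u\,du}{(1+u+\epsilon^2u^3)^2}\,.
\end{equation}
The last integral diverges as $\epsilon\to0$. Hence
\begin{equation}
(R-s_0)V=(s_{kl}-s_0)\Delta_a^2A_{kl}-s_0(\mu_j-\mu_k)^2A_{jk}>0
\label{threeR}
\end{equation}
for small $\epsilon$, as claimed.

Next suppose that $s=\sigma_T>s_0$. Take a maximizing sequence of fixed degree and dilate it to $V=1$. By Section IV it has a holomorphic limit $\Pi$ of degree at most $T$ with $R(\Pi)=s$. The supremum is thus attained, and $\int F_s(\Pi)=0$.

We now raise the degree of this maximizer. Let $e$ be a basis vector in the kernel of $\Pi_0$, and let $g_\tau=1+\tau ee^\dagger$ act on $M$-planes. For complex $\epsilon$ and $b$, define
\begin{equation}
\Pi_\epsilon(z)=g_{\epsilon/(z-b)}\cdot\Pi(z)\,.
\end{equation}
After clearing the denominator, each Pl\"ucker coordinate is multiplied by $z-b$ or by $z-b+\epsilon$. So $\Pi_\epsilon$ is holomorphic of degree at most $T+1$. It belongs to $X$ because $g_\tau$ fixes $\Pi_0$.

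For $|\tau|\leq1/2$ the function $G(\tau,\Pi)=F_s(g_\tau\cdot\Pi)$ is smooth and vanishes to second order at $\Pi_0$. Hence $|\partial_\tau G|\leq C|v|^2$. The region where $|\epsilon/(z-b)|>1/2$ has area $O(|\epsilon|^2)$, and $|v|^2/|z-b|$ is integrable. Dominated convergence gives
\begin{equation}
\int F_s(\Pi_\epsilon)=2\,{\rm Re}\left[\epsilon\int\frac{h(z)}{z-b}\right]+o(|\epsilon|)\,,\qquad
h(z)=\partial_\tau G(0,\Pi(z))\,.
\end{equation}
If $\sigma_{T+1}$ were equal to $s$, the left side would be nonnegative for all $\epsilon$ and $b$. The Cauchy transform of $h$ would vanish, and applying $\partial_{\bar b}$ would give $h=0$.

To see that this is impossible, write a plane near $\Pi_0$ as the graph of an $N\times M$ matrix $W$. Summing $h=0$ over all choices of $e$ shows that the derivative of $F_s$ under the scaling $W\to(1+\tau)W$ vanishes at every point of the lump. By (\ref{Fs}), $F_s$ is a positive definite quadratic form in $W$ up to higher orders. This derivative is therefore positive for small $W\neq0$, and the lump takes such values near infinity. Thus $\sigma_T>s_0$ implies $\sigma_{T+1}>\sigma_T$. Together with $\sigma_3>s_0$, this proves
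\begin{equation}
s_0=\sigma_1\leq\sigma_2<\sigma_3<\sigma_4<\cdots\,.
\label{strict}
\end{equation}
For $T\geq3$, and also for $T=2$ if $\sigma_2>s_0$, the value $\sigma_T$ is attained in degree exactly $T$.

We turn to stability. Fix such a $T$, a number $Z_0>0$, and $s\in(\sigma_{T-1},\sigma_T]$. Consider any sequence of data of degree $T$ with
\begin{equation}
H\to2\pi T+Z_0\,,\qquad Z\to Z_0\,,\qquad\hat Q_a\to sZ_0\,.
\label{near}
\end{equation}
The identity $H=D+Z+\frac12\int|\dot\Pi-K_m|^2$ shows that $D\to2\pi T$ and that $\dot\Pi_n-K_m(\Pi_n)\to0$ in $L^2$. Since $V\leq H$ and $|K_{\Theta_a}|\leq|K_m|/\Delta_a$, it follows that $Z=2V+o(1)$ and $\hat Q_a=2VR+o(1)$. So (\ref{hyp}) holds with $V_*=Z_0/2$.

The limit $\Pi$ is holomorphic, has degree at most $T$, and satisfies $R(\Pi)\geq s>\sigma_{T-1}$. Its degree is therefore $T$, and the gradients converge strongly. As $K_m$ is bounded, the energy in any sequence of discs with radii tending to zero also tends to zero. If $s=\sigma_T$, then $R(\Pi)=s$, and the data converge in $H^1\times L^2$ to those of a Q-lump.

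Every sequence obeying (\ref{near}) has a translated subsequence with these properties. The quantities in (\ref{near}) are continuous in the data and conserved in time. Arguing by contradiction, we conclude the following.

\medskip\noindent
{\bf (B)} {\it Let the vacuum be isolated and not alternating. Let $T\geq3$, or $T=2$ with $\sigma_2>s_0$. For every $Z>0$ there are 1/2 BPS Q-lumps of degree $T$ and central charge $Z$ with $\hat Q_a/Z>\sigma_{T-1}$, which is an open condition. Given one of them and $\varepsilon>0$, there is a $\delta>0$ such that any solution starting within $\delta$ of it has the following properties, at all times at which it exists.
\begin{itemize}
\item[(i)] Every disc of radius $\delta$ contains less energy than $\varepsilon$.
\item[(ii)] Its gradient is within $\varepsilon$, in $L^2$, of the gradient of a Q-lump of degree $T$.
\end{itemize}
Moreover, the Q-lumps of degree $T$ with given $Z$ and with $\hat Q_a=\sigma_TZ$ form a nonempty set which is compact up to translations. This set is orbitally stable: a solution starting within a suitable $\delta$ of it stays within $\varepsilon$ of it in $H^1\times L^2$.}
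\medskip

As an example, take $CP(2)$ with $m={\rm diag}(\mu_1,\mu_2,0)$, $\mu_1>\mu_2>0$, and $\Pi_0=P_3$. Here $a=1$ and $s_0=1/\mu_1$. The Q-lumps of degree two are
\begin{equation}
\phi^T\propto\big(c_1e^{i\mu_1t},\ c_2e^{i\mu_2t},\ p(z)\big)\,,\qquad|c_1|^2+|c_2|^2=1\,,
\end{equation}
where $p$ is a quadratic polynomial. For these $\rho=1/(1+|p|^2)$. Define
\begin{equation}
w=|c_2|^2\,,\qquad A=\int\rho(1-\rho)\,,\qquad\kappa=\frac1A\int\rho^2\,,\qquad\gamma=1-\frac{\mu_2}{\mu_1}\,.
\end{equation}
Then $A_{13}=(1-w)A$, $A_{23}=wA$ and $A_{12}=\kappa w(1-w)A$. Eq.~(\ref{killing}) gives
\begin{equation}
\frac1R=\mu_1-\mu_2+\mu_2f\,,\qquad
f\equiv\frac{Q_1+Q_2}{Q_1}=\frac{1-\gamma w}{(1-w)(1+\gamma\kappa w)}\,.
\end{equation}
Maximizing $R$ means minimizing $f$, and $R>s_0$ is equivalent to $f<1$.

The range of $\kappa$ is controlled by Carleman's length-area method \cite{carleman}. Let $S(y)$ be the area of $\{|p|<y\}$ and $\ell(y)$ its perimeter. Along the boundary, $\oint|p'||dz|=4\pi y$ and $\oint|dz|/|p'|=S'(y)$. The isoperimetric and Schwarz inequalities give $4\pi S\leq\ell^2\leq4\pi yS'$. Hence
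\begin{equation}
\int\rho=\int_0^\infty\frac{2y\,S\,dy}{(1+y^2)^2}\leq\int_0^\infty\frac{2y^2S'\,dy}{(1+y^2)^2}=2A\,,
\end{equation}
which says that $\kappa\leq1$. Equality holds if $p$ has a double root. It fails otherwise, because $\{|p|<y\}$ is then disconnected for small $y$.

For $0<w<1$, $f$ decreases strictly with $\kappa$. At $\kappa=1$, the derivative $df/dw$ has the sign of $2(1-\gamma)-(1-\gamma w)^2$, and $f=1$ at $w=0$. Therefore $\sigma_2>s_0$ exactly when $\mu_1>2\mu_2$. In that case the minimum of $f$ is attained only at $\kappa=1$ and
\begin{equation}
w_*=\frac{\mu_1-\sqrt{2\mu_1\mu_2}}{\mu_1-\mu_2}\,.
\end{equation}
By (B), for $\mu_1>2\mu_2$ and every size $\lambda>0$, the exact solution
\begin{equation}
\phi^T\propto\Big(\sqrt{1-w_*}\,e^{i\mu_1t},\ \sqrt{w_*}\,e^{i\mu_2t},\ (z/\lambda)^2\Big)
\label{example}
\end{equation}
is orbitally stable, up to translations and the two phases only. For $\mu_1\leq2\mu_2$ we have $\sigma_2=s_0$, so the restriction on $T=2$ in (B) is not vacuous.

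Since $f<1$, the solution (\ref{example}) has $Q_2<0$. For instance, $\mu_1=8\mu_2$ gives $w_*=4/7$ and $Q_2=-\frac29Q_1$. Its energy satisfies
\begin{equation}
H=4\pi+\mu_1Q_1+\mu_2Q_2<4\pi+\mu_1|Q_1|+\mu_2|Q_2|\,.
\end{equation}
The right side is the bound stated in Ref.~\cite{bak}. It is also the energy of a collapsed lump together with free mesons of the same charges. Thus (\ref{example}) lies below the threshold by the binding energy $2\mu_2|Q_2|$, although it is 1/2 BPS.

\section{Stable Q-balls of Every Degree}

We now allow frequencies that differ from the masses. We fix one charge $Q(\eta)=q>0$, with $\eta=\sum\eta_kP_k$, and minimize the energy in $X_T$. A minimizer is then also a ground state at its own values of all the $Q_k$. In this section we choose
\begin{equation}
s_{kl}=\Big(\frac{\eta_k-\eta_l}{\mu_k-\mu_l}\Big)^2
\end{equation}
and assume that {\it some hidden pair has $s_{kl}>s_0$}. This holds for $\eta=\Theta_a$. It never holds in an alternating vacuum, because the largest $s_{kl}$ is always attained by a neighboring pair.

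Set $\Lambda=\frac12\int|K_\eta|^2$, $\omega=\sqrt{V/\Lambda}=R^{-1/2}$ and $\omega_0=s_0^{-1/2}$. Here $s_0>0$, since otherwise all $\eta_k$ would be equal. Also, $\omega$ is bounded below by a positive constant. Completing squares gives
\begin{equation}
H=D+q\omega+\frac12\int\Big|\dot\Pi-\frac q{2\Lambda}K_\eta\Big|^2
+\Big(\sqrt V-\frac{q\omega}{2\sqrt V}\Big)^2\,.
\label{reduce}
\end{equation}
The two squares can be made to vanish by the choice of $\dot\Pi$ and by a dilation. The least energy is therefore
\begin{equation}
E_T(q)=\inf_{X_T}\,(D+q\omega)\,.
\end{equation}
Attaching bubbles, and using small waves in the meson pair which attains $s_0$, we find
\begin{equation}
E_T\leq E_{T'}+2\pi|T-T'|\,,\qquad E_T\leq2\pi|T|+\omega_0q\,.
\label{sub}
\end{equation}
The second inequality is strict exactly when $q>q_T$, where
\begin{equation}
q_T=\inf\Big\{\frac{D-2\pi|T|}{\omega_0-\omega}\ :\ \Pi\in X_T\,,\ \omega<\omega_0\Big\}\,.
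\end{equation}
This number is finite. Indeed, a large disc as in Section III, built on the hidden pair of our assumption, has $\omega<\omega_0$. Attaching bubbles shows that $q_T$ does not increase with $|T|$. For $\eta=\Theta_a$, Eq.~(\ref{threeR}) holds with the present $s_{kl}$ too, so $q_T=0$ for all $|T|\geq3$.

Let $q>q_T$, and take data in the sector $T$ with $Q(\eta)\to q$ and $H\to E_T(q)$. By (\ref{reduce}), $D+q\omega\to E_T$ and both squares tend to zero. Along a subsequence $\omega\to\omega_*$ and $V\to q\omega_*/2$, and $\omega_*<\omega_0$ because $D\geq2\pi|T|$. Section IV applies, and its limit $\Pi\in X_{T'}$ obeys
\begin{equation}
E_{T'}+2\pi|T-T'|\leq D(\Pi)+q\,\omega(\Pi)+2\pi|T-T'|\leq E_T\,.
\label{chain}
\end{equation}
By (\ref{sub}) these are equalities. So $\Pi$ is a minimizer in the sector $T'$, and $\omega(\Pi)=\omega_*$. It remains to show that $T'=T$.

For this purpose dilate $\Pi$ so that $V=q\omega/2$. Its Euler-Lagrange equation becomes
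\begin{equation}
\nabla\cdot J=\big[\Pi,\ [m,[m,\Pi]]-\omega^2[\eta,[\eta,\Pi]]\big]\,,\qquad J=[\Pi,\nabla\Pi]\,.
\label{EL}
\end{equation}
This is (\ref{eom}) for the rotating field $e^{i\omega\eta t}\Pi e^{-i\omega\eta t}$.

The solution is smooth by H\'elein's argument \cite{helein}. Namely, $\nabla\cdot J$ is bounded, so locally $J=\nabla\alpha+\nabla^\perp\beta$ with $\alpha\in C^1$ and $\beta\in H^1$. Since $\nabla\Pi=[\Pi,J]$, the Laplacian $\nabla^2\Pi$ is a sum of Jacobians of $H^1$ functions plus a term in $L^2$. Wente's lemma makes $\Pi$ continuous. Continuous weak solutions of such an elliptic system, quadratic in the gradient, are smooth \cite{lu}.

The map $\Pi$ is neither holomorphic nor antiholomorphic. Otherwise it would minimize $D$, and $\nabla\cdot J$ would vanish. By (\ref{EL}), every value $\Pi(x)$ would be a critical point of $F_s$ with $s=\omega^{-2}>s_0$. Then $F_s(\Pi(x))$ would be constant, and hence zero by integrability. This contradicts (\ref{Fs}), because $\Pi$ is continuous and nonconstant and comes arbitrarily close to $\Pi_0$.

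We next show that a bubble can be inserted into $\Pi$ for strictly less than $2\pi$. The idea is due to Brezis and Coron \cite{bc}, who used it for harmonic maps into the sphere. Put the origin at a point where $B_1+iB_2\neq0$. Near it, write $\Pi$ as the graph of a matrix $W(z)$ over $\Pi(0)$, so that $W(0)=0$ and
\begin{equation}
|B_1+iB_2|^2=4\tr\big[(1+W^\dagger W)^{-1}(\bar\partial W)^\dagger(1+WW^\dagger)^{-1}\bar\partial W\big]\,,
\label{chart}
\end{equation}
with $\bar\partial=\frac12(\partial_1+i\partial_2)$. Choose a rank one matrix $Y=e'e^\dagger$, where $e$ and $e'$ are unit vectors, such that $y={\rm Re}\tr[(\bar\partial W(0))^\dagger Y]>0$. Let $\chi$ be a smooth cutoff which is supported in the unit disc and equals one near the origin. For $\epsilon>0$, set
\begin{equation}
W_\epsilon=W+\epsilon\,\chi(x/\delta)\,Y/z\,.
\end{equation}

Multiply the frame $(1,W_\epsilon)^T$ on the right by $1-ee^\dagger+z\,ee^\dagger$. The result is smooth and of full rank at the origin, so the new map $\Pi_\epsilon$ is smooth. The Pl\"ucker coordinate given by the upper block gains one simple zero, of positive orientation. Hence $\Pi_\epsilon$ has degree $T'+1$.

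For $z\neq0$ we have $\bar\partial W_\epsilon=\bar\partial W+\epsilon Y\bar\partial[\chi(x/\delta)]/z$, which is bounded. The two inverse matrices in (\ref{chart}), and the projection $\Pi$ itself, are bounded functions of $W$ with bounded derivatives. Since $1/|z|$ is locally integrable, we may differentiate under the integral at $\epsilon=0^+$. The variations of these three functions contribute $O(\delta)$. The variation of $\bar\partial W$ is evaluated with $\int\bar\partial[\chi(x/\delta)]/z=-\pi$. The result is
\begin{equation}
\frac d{d\epsilon}\Big(\int|B_1+iB_2|^2+q\omega\Big)\Big|_{\epsilon=0^+}=-8\pi y+O(\delta)\,,
\end{equation}
which is negative for small $\delta$. By (\ref{top}), $E_{T'+1}<E_{T'}+2\pi$. The reflected construction, at a point where $B_1-iB_2\neq0$, gives $E_{T'-1}<E_{T'}+2\pi$.

If $T\neq T'$, these inequalities and (\ref{sub}) give $E_T<E_{T'}+2\pi|T-T'|$, contradicting (\ref{chain}). Hence $T'=T$. Then $D(\Pi)=D_*$ and $R(\Pi)=s$, so the original sequence converges in $H^1$. Its velocities converge in $L^2$ by (\ref{reduce}).

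Finally let $0<q<q_T$, and suppose that $\Pi$ is a minimizer. As a function of $q'\in(0,q_T)$, the line $D(\Pi)+q'\omega(\Pi)$ lies above the line $E_T(q')=2\pi|T|+\omega_0q'$ and touches it at $q$. The two lines coincide, and so $D(\Pi)=2\pi|T|$. Altogether we have the following.

\medskip\noindent
{\bf (C)} {\it Let $\eta$ satisfy the assumption of this section. For every integer $T$ and every $q>q_T$, the energy attains its minimum in $X_T$ at fixed $Q(\eta)=q$. The minimizers are smooth solutions which rotate with the frequencies $\omega\eta_k$, where $\omega<\omega_0$. They are neither holomorphic nor antiholomorphic. They form a set which is compact up to translations and orbitally stable in $H^1\times L^2$. For $0<q<q_T$ any minimizer is holomorphic or antiholomorphic, and there is none if $|T|\leq1$. For $\eta=\Theta_a$ and $|T|\geq3$, the threshold $q_T$ is zero.}
\medskip

\section{Discussions}

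In this note we have determined which isolated vacua of the massive Grassmannian model contain Q-lumps that are protected by their energy and abelian charges. The answer depends only on the order of the occupied and empty mass levels. If they alternate, every Q-lump sits at the threshold for collapse, as in the $CP(1)$ model. If they do not, there are stable supersymmetric Q-lumps in every degree $|T|\geq3$, and stable nonsupersymmetric solitons in every degree. For this effect the time dependence with several frequencies, found in Ref.~\cite{bak}, is essential. A Q-lump lying in a single meson sphere has $R\leq s_0$.

Ref.~\cite{bak} also asks whether there are 1/4 BPS equations. With the transformation rules given there, the variation $\delta\psi$ on a bosonic background is complex linear in the Dirac parameter. Preserved real supercharges thus come in pairs, and no bosonic configuration preserves exactly one. In particular, the solitons of Section VI, being neither holomorphic nor antiholomorphic, do not belong to a further BPS branch.

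Several questions are left open. For wave maps without a potential, a singularity can form only through concentration of energy \cite{st}. If this criterion extends to the massive model, (B) and (C) will give global smooth solutions near our solitons, but we have not proved the extension. We have not computed $\sigma_T$ beyond the degree two example. Our results also do not say whether a Q-lump in an alternating vacuum actually collapses. The quantum corrections to the binding energy remain to be studied.

\begin{thebibliography}{99}
\bibitem{leese} R.~A.~Leese, Nucl. Phys. B {\bf 366}, 283 (1991).
\bibitem{abraham} E.~Abraham, Phys. Lett. B {\bf 278}, 291 (1992).
\bibitem{bak} D.~Bak, S.-O.~Hahn, J.~Lee and P.~Oh, ``Supersymmetric Q-lumps in the Grassmannian nonlinear sigma models,'' hep-th/0610067.
\bibitem{nakajima} H.~Nakajima, P.~Oh and S.~Shin, ``Quantum SUSY algebra of Q-lumps in the massive Grassmannian sigma model,'' arXiv:0808.1019.
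\bibitem{kurk} S.~K\"urk\c{c}\"uo\u{g}lu, ``Noncommutative Q-lumps,'' arXiv:0808.3745.
\bibitem{blowup} I.~Rodnianski and J.~Sterbenz, Ann. Math. {\bf 172}, 187 (2010); P.~Rapha\"el and I.~Rodnianski, Publ. Math. IH\'ES {\bf 115}, 1 (2012).
\bibitem{ward} R.~S.~Ward, ``Topological Q-solitons,'' hep-th/0302045.
\bibitem{sutcliffe} P.~Sutcliffe, ``Q-lump scattering,'' arXiv:2304.05521.
\bibitem{amari} Y.~Amari, S.~Antsipovich, M.~Nitta and Ya.~Shnir, ``Isospinning $CP^2$ solitons,'' arXiv:2405.10114.
\bibitem{ants} S.~Antsipovich, ``Hamiltonian approach to isospinning $CP^2$ solitons,'' arXiv:2505.08110.
\bibitem{stress} S.~Antsipovich and Ya.~Shnir, ``Stress stability criterion of the isospinning $CP^2$ solitons,'' arXiv:2607.04413.
\bibitem{fls} R.~Friedberg, T.~D.~Lee and A.~Sirlin, Phys. Rev. D {\bf 13}, 2739 (1976).
\bibitem{coleman} S.~Coleman, Nucl. Phys. B {\bf 262}, 263 (1985).
\bibitem{cl} T.~Cazenave and P.-L.~Lions, Commun. Math. Phys. {\bf 85}, 549 (1982).
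\bibitem{su} R.~Schoen and K.~Uhlenbeck, J. Diff. Geom. {\bf 18}, 253 (1983); H.~Brezis and L.~Nirenberg, Selecta Math. {\bf 1}, 197 (1995).
\bibitem{helein} F.~H\'elein, {\it Harmonic Maps, Conservation Laws and Moving Frames} (Cambridge University Press, 2002).
\bibitem{sacks} J.~Sacks and K.~Uhlenbeck, Ann. Math. {\bf 113}, 1 (1981).
\bibitem{lions} P.-L.~Lions, Ann. Inst. H. Poincar\'e C {\bf 1}, 109 (1984).
\bibitem{carleman} T.~Carleman, Math. Z. {\bf 1}, 208 (1918).
\bibitem{lu} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, {\it Linear and Quasilinear Elliptic Equations} (Academic Press, 1968).
\bibitem{bc} H.~Brezis and J.-M.~Coron, Commun. Math. Phys. {\bf 92}, 203 (1983).
\bibitem{st} J.~Sterbenz and D.~Tataru, Commun. Math. Phys. {\bf 298}, 231 (2010).
\end{thebibliography}

\end{document}
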